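\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=30truemm]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{alg}[thm]{Algorithm}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}

\title{Lattice diagrams and intersections of local $A$-packets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $p$-adic $\Sp_{2n}$ and split $\SO_{2n+1}$, we describe all local $A$-packets containing a given irreducible representation directly from its Langlands data. We also give a criterion, in terms of their parameters, for local $A$-packets to intersect. Whether a representation is of Arthur type can be decided in polynomial time. In contrast, deciding whether two packets meet is NP-complete, and counting the packets containing a representation is \#P-complete.
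\end{abstract}

\maketitle

\section{Introduction}
Arthur \cite{Ar} described the discrete automorphic spectrum of quasi-split symplectic and orthogonal groups by means of local $A$-packets. These packets overlap, so a local component does not determine its $A$-parameter. The subject of this paper is the way in which they overlap.

Let $F$ be a $p$-adic field and let $G_n$ be $\Sp_{2n}(F)$ or split $\SO_{2n+1}(F)$. For an irreducible representation $\pi$ of $G_n$, let $\Psi(\pi)$ be the set of $A$-parameters $\psi$ with $\pi\in\Pi_\psi$. One says that $\pi$ is \emph{of Arthur type} if $\Psi(\pi)\neq\emptyset$.

\begin{problem}\label{prob}
\begin{enumerate}
\item Given $\pi$, decide whether it is of Arthur type.
\item Describe $\Psi(\pi)$, and count its elements.
\item Given $\psi$ and $\psi'$, decide whether $\Pi_\psi\cap\Pi_{\psi'}\neq\emptyset$.
\end{enumerate}
\end{problem}

By work of M{\oe}glin, it suffices to treat representations and parameters of good parity (see \cite[Section 2]{At2}). We do so throughout.

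M{\oe}glin \cite{M1} showed that two packets can meet only if their parameters agree on the diagonal $\SL_2$. Atobe \cite{At2} and, independently, Hazeltine--Liu--Lo \cite{HLL} solved (1) and (2) by algorithms. Their main theorems say that two extended multi-segments give the same representation if and only if a chain of elementary operations joins them. The algorithms compute derivatives and search through such chains or through a packet. Another recursive algorithm is given in \cite{HJLLZ}, and even orthogonal groups are treated in \cite{HLL2}. Hazeltine--Kumar--Tung \cite{HKT} counted $\Psi(\pi)$ for tempered $\pi$ supported in the integers, and left the half-integral case open. Problem (3) is \cite[Question 1.1]{HLL}.

Our first main result needs neither derivatives nor extended multi-segments. Let $\psi_\pi$ be the virtual $A$-parameter whose associated $L$-parameter is that of $\pi$. Two elementary conditions on the Langlands data of $\pi$ define a set $\FF(\pi)$ of triples $(\rho,a,b)$; see Definition \ref{free}.

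\begin{thm}[Theorem \ref{main1}]
We have $\pi\in\Pi_\psi$ if and only if, for some finite subset $Z$ of $\FF(\pi)$,
\[
\psi_\pi-\psi=(S_2\boxtimes S_1-S_1\boxtimes S_2)\otimes\bigoplus_{(\rho,a,b)\in Z}\rho\boxtimes S_a\boxtimes S_b .
\]
\end{thm}

Algorithm \ref{alg} decides in one pass whether such a $Z$ exists. By \cite{AM}, it is also a test for unitarity in the good parity case. Corollary \ref{temp} counts $\Psi(\pi)$ for every tempered $\pi$, which completes the solution of \cite[Problem 1.1]{HKT} for our groups.

The second main result replaces Atobe's chains by a single step. We place the summands $\rho\boxtimes S_a\boxtimes S_b$ of $\psi$ at the points $(a,b)$ of a lattice. A \emph{diagram} for $\psi$ is a choice of at most one diagonal in each square of the lattice, such that the number of diagonals at each point has the parity of its multiplicity in $\psi$. Subject to one sign condition, a diagram $\Gamma$ defines a representation $\pi(\psi,\Gamma)$.

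\begin{thm}[Theorem \ref{main2} and Corollary \ref{inter}]
The representations $\pi(\psi,\Gamma)$ exhaust $\Pi_\psi$. The packets containing $\pi(\psi,\Gamma)$ correspond bijectively to the ways of rotating finitely many diagonals of $\Gamma$ without creating a negative multiplicity. Hence $\Pi_\psi$ meets $\Pi_{\psi'}$ if and only if a partial diagram, read off from $\psi'-\psi$, can be completed.
\end{thm}

The third shows that the searching and counting which remain in these descriptions cannot be avoided.

\begin{thm}[Theorem \ref{main3}]
Problem \ref{prob} (1) can be solved in polynomial time, and so can the question whether $\pi\in\Pi_\psi$. Problem \ref{prob} (3) is NP-complete. Computing $|\Psi(\pi)|$ is \#P-complete.
\end{thm}

We use three results from representation theory: the non-vanishing criterion of Xu and Atobe \cite{Xu,At1}, Atobe's theorem on chains \cite{At2}, and the reduction step in the proof of the closure ordering conjecture by Hazeltine--Liu--Lo--Zhang \cite{HLLZ}. The coordinate $\mu$ below follows Bo\v{s}njak--Stadler \cite{BS}. Our height functions are modelled on those of the six-vertex model.

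Section \ref{s.pre} recalls these results. Section \ref{s.main} contains the precise statements and examples, and Section \ref{s.proof} the proofs.

\medskip
\noindent\textbf{Notation.}
The $a$-dimensional irreducible representation of $\SL_2(\mathbb{C})$ is $S_a$. The letter $\rho$ denotes an irreducible self-dual representation of $W_F$, or the corresponding cuspidal representation. A Whittaker datum is fixed, and $\1_Z$ is the indicator function of $Z$.

\section{Preliminary}\label{s.pre}

\subsection{$A$-parameters as functions on a lattice}
For each $\rho$ there is $\kappa\in\{0,1\}$ such that $\rho\boxtimes S_a\boxtimes S_b$ is of good parity exactly when $a+b\equiv\kappa\bmod 2$. All constructions are made for each $\rho$ separately, and we usually drop $\rho$ from the notation.

A \emph{vertex} is a point $(a,b)\in\Z_{\ge0}^2$ with $a+b\equiv\kappa$. It is \emph{interior} if $ab>0$. An \emph{edge} joins two vertices differing by $(\pm1,\pm1)$. A \emph{cell} is a point $(a,b)\in\Z_{>0}^2$ with $a+b\not\equiv\kappa$. We picture it as the square with left and right corners $(a\mp1,b)$ and bottom and top corners $(a,b\mp1)$. We call $a$ the \emph{column} and $b$ the \emph{height}.

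We identify $\psi$ with the function $m_\psi$ on interior vertices which gives the multiplicity of $\rho\boxtimes S_a\boxtimes S_b$. For a finitely supported function $\chi$ on cells, extended by zero to the axes, define a function on interior vertices by
\[
(D\chi)(a,b)=\chi(a-1,b)+\chi(a+1,b)-\chi(a,b-1)-\chi(a,b+1).
\]
This is multiplication by $S_2\boxtimes S_1-S_1\boxtimes S_2$, so $D\chi$ vanishes on the diagonal $\SL_2$. If $\chi\ne0$, choose a cell in its support maximizing first $a+b$ and then $a$. Then $D\chi$ is nonzero at its right corner. Thus $D$ is injective, and the support of $D\chi$ bounds that of $\chi$.

Write $(a,b)\prec(a',b')$ if $a'-a>|b'-b|$. If $v_L\prec v_R$, then $v_R-v_L=(d+d',d-d')$ with $d,d'>0$. These two vertices are the left and right corners of a \emph{rectangle} with top and bottom corners
\[
v_T=v_L+(d,d),\qquad v_B=v_L+(d',-d').
\]

\subsection{Langlands data}
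Let $\pi=L(\Delta_{\rho_1}[x_1,y_1],\dots,\Delta_{\rho_r}[x_r,y_r];\pi(\phi,\ep))$, with $x_i+y_i<0$, as in \cite[Section 2.4]{At2}. For a cell $(a,b)$, let $N(a,b)$ be the multiplicity of $\Delta_\rho[\frac{a-b-1}{2},-\frac{a+b-1}{2}]$ in these data. For $a>0$ with $a\not\equiv\kappa$, let $N(a,0)$ be the multiplicity of $\rho\boxtimes S_a$ in $\phi$. Put $\ep(a)=\ep(\rho\boxtimes S_a)$ if $N(a,0)>0$, and $\ep(a)=0$ otherwise. Put $\ep(0)=1$. The virtual parameter $\psi_\pi$ has the multiplicities
\[
m_\pi(a,b)=N(a,b-1)-N(a,b+1).
\]

\subsection{Extended multi-segments}
Let $\EE$ be an extended multi-segment \cite[Definition 3.1]{At2}, with $\rho$-part $([A_i,B_i]_\rho,l_i,\eta_i)_{1\le i\le r}$. We record its \emph{rows} as pairs $(P_i,\mu_i)$, where
\[
P_i=(a_i,b_i)=(A_i+B_i+1,A_i-B_i+1),\qquad
\mu_i=(-1)^{\sum_{j<i}(b_j-1)}\eta_i(b_i-2l_i).
\]
Thus $|\mu_i|\le b_i$ and $\mu_i\equiv b_i\bmod2$. The order is \emph{admissible} if $P_i\prec P_j$ implies $i<j$, and \emph{very admissible} if $a_i-b_i$ is non-decreasing. The \emph{sign condition} is $\prod_\rho\prod_i(-1)^{[b_i/2]+l_i}\eta_i^{b_i}=1$.

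In these coordinates the operations of \cite[Definition 3.4]{At2} are as follows. (The formulas in terms of $l$ and $\eta$ are collected in \cite[Section 2.3]{HKT}.)
\begin{description}
\item[(C)] Exchange two consecutive rows which are incomparable for $\prec$. The lower one keeps its value $\mu$, and the value $\mu'$ of the higher one becomes $2\mu-\mu'$.
\item[(UI)] Suppose that $P_k=v_L\prec P_{k+1}=v_R$ and $\mu_{k+1}-\mu_k=\sigma(d+d')$ with $\sigma=\pm1$. Replace these rows by $(v_T,\mu_k-\sigma d)$, $(v_B,\mu_{k+1}-\sigma d)$. If $v_B$ has height $0$, delete its row and change the sign of all later $\mu_i$.
\item[(P)] Put a row $((0,b),\kappa)$ with $b>0$ in front. If $\kappa=0$, change the sign of all other $\mu_i$.
\end{description}
They preserve the sign condition. Any two admissible orders are joined by exchanges (C).

\begin{thm}\label{known}
Let $\EE$ and $\EE'$ have very admissible orders.
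\begin{enumerate}
\item \textup{(\cite{M2}, \cite[Theorem 1.2]{At1})} For fixed $\psi$ and fixed orders, $\EE\mapsto\pi(\EE)$ is a bijection from the $\EE$ with $\psi_\EE=\psi$ and $\pi(\EE)\ne0$ onto $\Pi_\psi$. If all $b_i=1$, then $\pi(\EE)$ is tempered with $\ep(a_i)=\mu_i$.
\item \textup{(\cite{Xu}, \cite[Theorems 3.6, 4.4]{At1})} We have $\pi(\EE)\ne0$ if and only if $|\mu_i-\kappa|\le a_i$ for all rows of $\EE$, and
\[
|\mu_{k+1}-\mu_k|\le\max(|a_{k+1}-a_k|,|b_{k+1}-b_k|)
\]
for all consecutive rows of all sequences obtained from $\EE$ by exchanges (C).
\item \textup{(\cite[Theorem 3.5]{At2})} If $\pi(\EE)\ne0$, then $\pi(\EE)\cong\pi(\EE')$ if and only if $\EE$ and $\EE'$ are joined by a chain of (C), (UI), (P) and their inverses.
\end{enumerate}
\end{thm}

For $\pi$ of Arthur type, Hazeltine--Liu--Lo \cite{HLL} defined an element $\psi^{\max}(\pi)$ of $\Psi(\pi)$. They showed that the partition given by its second $\SL_2$ is the least one, in the dominance order, among those of the elements of $\Psi(\pi)$.

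\begin{thm}[{\cite[Section 5]{HLLZ}; see also \cite[Algorithm 6.3]{HJLLZ}}]\label{lower}
Let $\pi=\pi(\EE)\ne0$ with $\psi_\EE=\psi^{\max}(\pi)$. Order the rows by increasing $B_i$, and for equal $B_i$ by increasing $A_i$. Suppose that the $\rho$-part has a row of height at least $2$. Among its rows of greatest height take those with least $B_i$; let $[A,B]_\rho$ be their segment and $r$ their number. Replace each of these rows $([A,B]_\rho,l,\eta)$ by $([A-1,B+1]_\rho,l-1,\eta)$, omitting it if the segment is empty.

The result is an extended multi-segment $\EE^-$ with $\pi(\EE^-)\ne0$. The Langlands data of $\pi$ are those of $\pi(\EE^-)$ together with $r$ copies of $\Delta_\rho[B,-A]$.
\end{thm}

In our coordinates, these $r$ rows move from $(a,b)$ to $(a,b-2)$ and keep their values $\mu$. Rows of height $0$ are deleted as in (UI). Passing from $\pi(\EE^-)$ to $\pi$ increases $N(a,b-1)$ by $r$.

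\section{Main results and Examples}\label{s.main}

\subsection{The set $\Psi(\pi)$}
\begin{defi}\label{free}
A cell $(a,b)$ is \emph{free} for $\pi$ if it satisfies the following two conditions.
\begin{itemize}
\item[(F1)] Either $b=1$, or $N(a,b)\le N(a,b-2)$.
\item[(F2)] If $b$ is even, then $N(a,b)+N(a,0)$ is odd. If $b$ is odd, then $\ep(a-1)\ep(a+1)=-(-1)^{N(a,b)}$.
\end{itemize}
We write $\FF(\pi)$ for the set of free cells, taken over all $\rho$.
\end{defi}

\begin{thm}\label{main1}
Let $\pi$ be any irreducible representation of $G_n$ of good parity. The map $Z\mapsto m_\pi-D\1_Z$ is a bijection from the set of finite subsets $Z\subset\FF(\pi)$ with $m_\pi-D\1_Z\ge0$ onto $\Psi(\pi)$.
\end{thm}

\begin{alg}\label{alg}
For each $\rho$, define a function $z$ on cells as follows. Put $z=0$ at all large heights. Going downwards, for each interior vertex $(a,b)$ with $b\ge2$, put
\[
z(a,b-1)=\max\{0,\;z(a-1,b)+z(a+1,b)-z(a,b+1)-m_\pi(a,b)\},
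\]
where $z(0,b)=0$. Then $\pi$ is of Arthur type if and only if $z\le\1_{\FF(\pi)}$ and $m_\pi-Dz\ge0$ for every $\rho$. In this case $m_\pi-Dz$ is $\psi^{\max}(\pi)$.
\end{alg}

\subsection{Diagrams}
\begin{defi}
A \emph{diagram} is a function $\Gamma$ from cells to $\{0,\pm1\}$, equal to $1$ only finitely often, together with a sign $s$. We require $s=1$ if $\kappa=1$. A cell is \emph{horizontal}, \emph{vertical} or \emph{empty} according as $\Gamma=1,-1$ or $0$ there. We draw the corresponding diagonal in each non-empty cell, and let $\deg_\Gamma(v)$ be the number of diagonals ending at $v$.

We call $\Gamma$ a diagram \emph{for $m$} if $\deg_\Gamma\equiv m\bmod 2$ at all interior vertices. A diagram for $\psi$ consists of one such diagram for each $\rho$, almost all of them empty.
\end{defi}

Let $Z$ be a finite set of non-empty cells. The \emph{flip} $\Gamma^Z$ is obtained by changing the sign of $\Gamma$ on $Z$ and keeping $s$. Put
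\[
m^Z=m+\deg_\Gamma-\deg_{\Gamma^Z}=m+D(\Gamma\cdot\1_Z).
\]
We call $Z$ \emph{allowed} if $m^Z\ge0$. For $m=m_\psi$ we then write $\psi^Z$ for the resulting parameter.

Next we attach values $\mu_k$ to a diagram. Let $P=(P_1,\dots,P_r)$ be an admissible sequence of vertices other than $(0,0)$; vertices on the axes are permitted. Let $\Gamma$ be a diagram for the multiplicity function of its interior members.

A \emph{slice} is a function $f\colon\Z_{\ge0}\to\Z_{\ge0}$ such that the points $v_b=(f(b),b)$ form a path of edges. A cell $(a,b)$ is \emph{left} or \emph{right} of $f$ according as $a<f(b)$ or $a>f(b)$. We call $f$ a \emph{$k$-slice} if $a_i\le f(b_i)$ for $i\le k$ and $a_i\ge f(b_i)$ for $i>k$. For a $k$-slice put
\begin{align*}
n(b)&=\#\{\text{diagonals ending at $v_b$ in cells right of $f$}\}+\#\{i>k\mid P_i=v_b\},\\
t&=\#\{\text{vertical cells $(a,1)$ left of $f$}\}+\#\{i\le k\mid b_i=0\}\\
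&\qquad+(1-\kappa)\bigl(\#\{\text{horizontal cells }(1,b)\}+\#\{i\mid a_i=0\}\bigr).
\end{align*}
Its \emph{walk} is the function $h$ with $h(0)=0$, $h(1)=(-1)^ts$ and
\[
h(b+1)-h(b)=(-1)^{n(b)+1}(h(b)-h(b-1))\qquad(b\ge1).
\]
Define $\mu_k=h(b_k)$, using a $k$-slice through $P_k$. By Lemma \ref{height}, such a slice exists and $\mu_k$ does not depend on it. Clearly $|\mu_k|\le b_k$ and $\mu_k\equiv b_k\bmod 2$.

Listing the summands of $\psi$ in a very admissible order, we obtain rows $\EE(\psi,\Gamma)$. We call $\Gamma$ \emph{relevant} if they satisfy the sign condition, and then put $\pi(\psi,\Gamma)=\pi(\EE(\psi,\Gamma))$. By Proposition \ref{ops}, the choice of order does not matter.

\begin{thm}\label{main2}
Let $\psi$ be of good parity.
\begin{enumerate}
\item For every relevant diagram $\Gamma$ for $\psi$, we have $\pi(\psi,\Gamma)\ne0$.
\item For every such $\Gamma$, the map $Z\mapsto\psi^Z$ is a bijection from the allowed sets onto $\Psi(\pi(\psi,\Gamma))$. Moreover $\pi(\psi^Z,\Gamma^Z)\cong\pi(\psi,\Gamma)$.
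\item Every member of $\Pi_\psi$ is of the form $\pi(\psi,\Gamma)$.
\end{enumerate}
\end{thm}

Thus the extended multi-segments giving $\pi(\psi,\Gamma)$ are exactly the $\EE(\psi^Z,\Gamma^Z)$. The following corollary is immediate.

\begin{cor}\label{inter}
The packets of $\psi_0,\dots,\psi_q$ have a common member if and only if $m_{\psi_j}-m_{\psi_0}=D\chi_j$ for all $j$, with functions $\chi_j$ such that some relevant diagram for $\psi_0$ agrees with each $\chi_j$ on the support of $\chi_j$.
\end{cor}

\subsection{Counting and complexity}
\begin{cor}\label{temp}
Let $\pi$ be tempered. For each $\rho$, define $t_a$ for $a\not\equiv\kappa$ as follows. Put $t_{-1}=t_0=t_1=1$. Put $t_2=2$ if $\ep(2)=-1$, and $t_2=1$ otherwise. For $a\ge3$ put
\[
t_a=\begin{cases}
(2+\iota_a)t_{a-2}+\delta_a(t_{a-2}-t_{a-4})&\text{if }\ep(a-2)\ep(a)=-1,\\
t_{a-2}&\text{otherwise}.
\end{cases}
\]
Here $\iota_a=1$ if all cells in the columns $1,\dots,a-1$ are free, and $\delta_a=1$ if $N(a-2,0)$ is odd and at least $3$. Otherwise these numbers are $0$. Then $|\Psi(\pi)|=\prod_\rho\lim_a t_a$.
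\end{cor}

For $\kappa=0$, a recursion for this number is due to \cite{HKT}.

In the next theorem, $F$ and the series of groups are fixed. Representations are given by their Langlands data and parameters by their summands, with integers written in unary.

\begin{thm}\label{main3}
\begin{enumerate}
\item One can decide in polynomial time whether $\pi$ is of Arthur type, and whether $\pi\in\Pi_\psi$. The set $\Psi(\pi)$ can be listed in polynomial time per element.
\item Deciding whether $\Pi_\psi\cap\Pi_{\psi'}\ne\emptyset$ is NP-complete.
\item Computing $|\Psi(\pi)|$ is \#P-complete under Turing reductions, even for $\pi$ in $L$-packets of Arthur type.
\end{enumerate}
\end{thm}

\subsection{Examples}
Let $\pi$ be the supercuspidal representation of $\Sp_8(F)$ with $\phi=S_1+S_3+S_5$ and signs $(-,+,-)$. All cells in the columns $1,\dots,5$ are free, so $t_3=3$ and $t_5=9$. This recovers the nine packets of \cite[Section 3.4]{At2}.

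Next take the $L$-packet of $\SO_{31}(F)$ in \cite[Section 3.5]{At2}. Here $\rho$ is trivial, and $N=1$ at $(1,1),(3,3),(5,1),(2,0),(4,0),(6,0)$. The only negative value of $m_\pi$ is $m_\pi(3,2)=-1$, and Algorithm \ref{alg} gives $z=\1_{\{(3,1)\}}$. So $\pi$ is of Arthur type exactly when $\ep(2)\ne\ep(4)$. This agrees with the four separate computations made there.

Finally, suppose that $\psi'-\psi=\rho\boxtimes S_1\boxtimes S_3-\rho\boxtimes S_3\boxtimes S_1$. Corollary \ref{inter} requires the cells $(2,1)$ and $(1,2)$ to be vertical, which gives $\deg_\Gamma(1,1)=1$. Hence the two packets can meet only if $\rho\boxtimes S_1\boxtimes S_1$ has odd multiplicity in $\psi$.

\section{Proof of main results}\label{s.proof}

\subsection{Height functions}
Fix $(P,\Gamma)$ as in the definition of $\mu_k$. At every vertex put
\[
w(v)=\deg_\Gamma(v)+\#\{i\mid P_i=v\}.
\]
This is even at interior vertices. Let $Q_k$ be the set of vertices $v$ such that $v\not\prec P_i$ for $i\le k$ and $P_i\not\prec v$ for $i>k$. It contains $P_k$, $P_{k+1}$ and the vertices of all $k$-slices.

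Let $f_0$ be the slice with values in $\{0,1\}$. Given pairwise incomparable vertices in $Q_k$, take the maximum of $f_0$ and of the functions $b\mapsto a'-|b-b'|$, where $(a',b')$ runs over these vertices and $P_1,\dots,P_k$. This is a $k$-slice through the given vertices, which we call the \emph{leftmost} one. Similarly, $\min_{i\ge k}(a_i+|b-b_i|)$ is a $k$-slice through $P_k$, the \emph{rightmost} one.

\begin{lem}\label{height}
\begin{enumerate}
\item The value $h(b)$ of the walk of a $k$-slice depends only on $k$ and $v_b$. We thus get a function $h_k$ on $Q_k$, which changes by $\pm1$ along edges.
\item Let $c$ be a cell with all corners in $Q_k$. Then $h_k$ differs at its left and right corners exactly when $c$ is vertical. It differs at its top and bottom corners exactly when $c$ is horizontal.
\item A $k$-slice through $P_k$ is also a $(k-1)$-slice. On it, $h_k=h_{k-1}$ at heights $\le b_k$, and $h_k=2\mu_k-h_{k-1}$ at heights $\ge b_k$.
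\item Change some rows and finitely many cells, without changing $w \bmod 2$ at any vertex. Let $f$ be a $k$-slice before and after the change. Its walk is unchanged if the rows $i\le k$ and the cells left of $f$ are unchanged. The same holds if the rows $i>k$ and the cells right of $f$ are unchanged.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that two $k$-slices differ only at height $b$. If $b=0$, their walks agree. Otherwise they pass through the left and the right corner of a cell $c$. No row $i>k$ is at the left corner, no row $i\le k$ is at the right corner, and $w$ is even at the right corner. Hence, for both slices, $n(b)$ is odd exactly when $c$ is horizontal.

If $c$ is not vertical, nothing else changes, and the walks agree. If $c$ is vertical, then $n(b+1)$ changes parity, and so does $n(b-1)$, or $t$ when $b=1$. The two steps next to height $b$ are opposite, and both are reversed. So the walk changes at height $b$ only. This proves (2), once (1) is known.

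Now let two $k$-slices agree at height $b$. Since $h(b)$ depends only on the part of the slice at heights $\le b$, we may assume that they agree above $b$. Their minimum is a $k$-slice, and each is reached from it by moves of the above kind at heights $<b$. This proves (1).

For (3), passing from $k-1$ to $k$ changes the parity of $n(b_k)$, or of $t$ if $b_k=0$.

For (4), note that $w(v_b)-n(b)$ counts the diagonals in cells left of $f$ and the rows $i\le k$ at $v_b$. The last bracket in $t$ is the sum of $w$ over the axis $a=0$. The first two terms of $t$ are unchanged in the first case. In the second case they change by the total change of $w$ on the axis $b=0$.
\end{proof}

\subsection{The three operations}
\begin{prop}\label{ops}
\begin{enumerate}
\item Suppose that $b_i>0$ and $a_i-b_i\le a_k-b_k$ for $i\le k$. Then $|\mu_k-\kappa|\le a_k$.
\item Putting a vertex $(0,b)$ in front of $P$ changes the rows by (P). A row of height $0$ has $\mu=0$, and deleting it changes the sign of the later $\mu_i$.
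\item If $P_k$ and $P_{k+1}$ are incomparable, then $|\mu_{k+1}-\mu_k|\le|b_{k+1}-b_k|$, and exchanging them changes the rows by (C).
\item Let $P_k=v_L\prec P_{k+1}=v_R$. Then $|\mu_{k+1}-\mu_k|\le a_{k+1}-a_k$. Equality holds if and only if their rectangle lies in the quadrant and all its cells are vertical. In this case, flipping these cells and replacing $v_L,v_R$ by $v_T,v_B$ changes the rows by (UI).
\item Every inverse of (UI) which applies to the rows is realized by flipping a rectangle of horizontal cells.
\end{enumerate}
\end{prop}
\begin{proof}
(1) If $a_k\ge b_k$, then $|\mu_k-\kappa|\le b_k+\kappa\le a_k$. Otherwise, the leftmost $k$-slice through $P_k$ follows $f_0$ up to $(0,b_k-a_k)$, and reaches $P_k$ after $a_k$ further steps. No row $i\le k$ lies at a vertex $(1,b)$ with $b<b_k-a_k$, so $n(b)$ is even there. Thus the walk is constant on the vertices $(0,b)$ with $b\le b_k-a_k$. At the lowest of them it equals $\kappa$.

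(2) This follows from (1) and the definition of $t$.

(3) Take a $(k+1)$-slice through both points. It is a $(k-1)$-slice for both orders; let $h$ be its walk as such. By Lemma \ref{height} (3), the lower point receives its value of $h$ in either order. The higher point receives its value of $h$ if it comes first. If it comes second, that value is reflected in the value of the lower point. The other $\mu_j$ do not change, because $h_j$ depends only on the multi-set $\{P_1,\dots,P_j\}$.

(4) By admissibility, all vertices of the rectangle lying in the quadrant belong to $Q_k$. We have $h_k(v_L)=\mu_k$ and $h_k(v_R)=\mu_{k+1}$, so the path through $v_T$ gives the inequality. In case of equality, $d+d'\le b_k+b_{k+1}$, so $v_B$ has height $\ge0$. Moreover
\[
h_k(a,b)=\mu_k+\sigma(a-a_k)
\]
on the rectangle. By Lemma \ref{height} (2), such a formula holds exactly when all cells of the rectangle are vertical.

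The flip and the replacement preserve admissibility and do not change $w$. The rectangle is right of the leftmost $j$-slice through $P_j$ for $j<k$. It is left of the rightmost one for $j>k+1$. So these $\mu_j$ are unchanged by Lemma \ref{height} (4). For the same reason, the walk $h$ of the leftmost $(k-1)$-slice through $v_B,v_L,v_T$ is unchanged. By Lemma \ref{height} (3), its value at $v_T$ is $\mu_k-\sigma d$, and its value at $v_B$ is $\mu_k+\sigma d'=\mu_{k+1}-\sigma d$. As in (3), these are the new values.

(5) By (2), we may first restore a deleted row of height $0$. Then $P_k=v_T$, $P_{k+1}=v_B$ and $|\mu_k-\mu_{k+1}|=b_k-b_{k+1}$. The vertices of the rectangle lying in the quadrant belong to $Q_{k-1}$, and each lies on a $(k-1)$-slice through $v_T$ and $v_B$. So $h_{k-1}$ is an affine function of the height on them, with slope $\pm1$.

Suppose that $v_L$ is outside the quadrant. Then the rectangle contains vertices $(0,b)$ and $(0,b+2)$ with $v_L\prec(1,b+1)$. No row $i<k$ is at $(1,b+1)$. As in (1), $h_{k-1}$ agrees at $(0,b)$ and $(0,b+2)$, a contradiction. Hence the rectangle lies in the quadrant, and its cells are horizontal. Flip them, and apply (4) and the injectivity of (UI).
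\end{proof}

Parts (1), (3) and (4), with Theorem \ref{known} (2), prove Theorem \ref{main2} (1).

\subsection{Flips}
Let $\Gamma$ be a diagram for $m\ge0$. Call a vertex $v$ \emph{marked} if it lies on an axis or $m(v)>0$. A \emph{raising} is the flip of a rectangle of horizontal cells whose top and bottom corners are marked, and which has no marked vertex in its interior. It replaces $v_T,v_B$ by $v_L,v_R$ in $m$, so it is allowed.

A raising can be undone by the three operations. Indeed, if $v_L$ is on an axis, insert it by (P). No row lies strictly between $v_L$ and $v_R$, so exchanges (C) make them consecutive. Then Proposition \ref{ops} (4) applies.

Consider the following property of a set $Y$ of horizontal cells.
\begin{itemize}
\item[$(*)$] Let $u$ be unmarked, and let the cell above $u$ be in $Y$. Then one of the cells to the left and right of $u$ is in $Y$. Both are, if the cell below $u$ is also in $Y$.
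\end{itemize}

\begin{lem}\label{rect}
If $Y$ satisfies $(*)$ and some cell of $Y$ has a marked top corner $v$, then a raising exists.
\end{lem}
\begin{proof}
It suffices to find a rectangle in $Y$ with top corner $v$ and marked bottom corner, since a minimal one gives a raising. Take a maximal rectangle in $Y$ with top corner $v$, and suppose that its bottom corner $u_0$ is unmarked. By $(*)$, the cell to the left of $u_0$, say, is in $Y$; the other case is the same.

Let $u_0,\dots,u_q$ be the vertices on the side from $u_0$ to the left corner. By maximality, there is a least $j$ with $0<j<q$ such that no cell of $Y$ lies to the left of $u_j$. The cells above and below $u_j$ are in $Y$. So $u_j$ is marked by $(*)$, and we take it as the bottom corner.
\end{proof}

\begin{lem}\label{anchor}
If $Z$ is allowed, then its horizontal cells lie in a set $Y$ satisfying $(*)$.
\end{lem}
\begin{proof}
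The degree of an unmarked vertex $v$ is even. Call two edges at $v$ \emph{opposed} if one passes an odd number of diagonals when turning around $v$ from one to the other. Call a path \emph{steep} if its inner vertices are unmarked and its two edges at each of them are opposed. Call a directed edge \emph{anchored} if it begins a steep path ending at a marked vertex.

We claim that every directed edge $e$ of a cell of $Z$ is anchored. Suppose that $e$ ends at an unmarked vertex $v$. Since $m^Z(v)\ge0=m(v)$, some cell of $Z$ has its diagonal ending at $v$. One of its two edges at $v$ is opposed to $e$. Continuing in this way, we either reach a marked vertex or obtain an infinite steep path in a bounded region. In the second case the path contains, after $e$, two opposite steps with only perpendicular steps between them.

Suppose that a steep path turns at $v$ along $u\to v\to u'$, with $u$ an inner vertex. The diagonal of the cell in this corner joins $v$ to a vertex $v'$. The two edges of this cell are not opposed at $u$, nor at $u'$. They are opposed at $v'$ if $v'$ is unmarked. Replacing $v$ by $v'$ therefore gives either a steep path again, or a steep path to the marked vertex $v'$. By such replacements we move the first of the two opposite steps towards the second. A steep path cannot immediately retrace an edge, so we must meet a marked vertex. This proves the claim.

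Let $Y$ be the set of horizontal cells whose edges directed to the bottom corner are anchored. (If one of these two edges is anchored, so is the other.) It remains to check $(*)$. Let $u$ be the unmarked bottom corner of a cell in $Y$. A steep path leaves $u$ along one of the two lower edges, and this edge is opposed to the two upper edges. So the cell on that side of $u$ is horizontal, and it lies in $Y$.

Suppose that the cell $c$ below $u$ is in $Y$ too. By parity, the cell on the other side of $u$ is horizontal. Its edge from $u$ to its bottom corner ends on the diagonal of $c$. Either this end is marked, or the edge continues steeply to the bottom corner of $c$. So this cell is in $Y$ as well.
\end{proof}

\begin{prop}\label{connect}
If $Z$ is allowed, then $(m,\Gamma)$ and $(m^Z,\Gamma^Z)$ can be brought to the same pair by raisings.
\end{prop}
\begin{proof}
Raise both pairs as long as possible. This stops, because the number of horizontal cells decreases. The results differ by an allowed flip, so we may assume that neither pair admits a raising.

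Suppose that $Z\ne\emptyset$, and let $c$ be a highest cell of $Z$. Interchanging the two pairs if necessary, we may assume that $c$ is horizontal in $\Gamma$. Its top corner $v$ belongs to no other cell of $Z$, so $m(v)=m^Z(v)+1>0$. Lemmas \ref{anchor} and \ref{rect} give a raising, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2} (2)]
If $Z$ is allowed, Proposition \ref{connect} and Theorem \ref{known} (3) show that $\Gamma^Z$ is relevant and $\pi(\psi^Z,\Gamma^Z)\cong\pi(\psi,\Gamma)$.

Conversely, let $\pi(\EE')\cong\pi(\psi,\Gamma)$, and join $\EE(\psi,\Gamma)$ to $\EE'$ by a chain. By Proposition \ref{ops}, each step either keeps the diagram or flips a rectangle. It preserves $w$ at interior vertices. Hence $\EE'=\EE(\psi^Z,\Gamma^Z)$ for an allowed $Z$. The set $Z$ is unique because $D$ is injective.
\end{proof}

\subsection{The Langlands data of a diagram}
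Let $\Gamma$ be a diagram for $m\ge0$, and let $H$ be its set of horizontal cells. Put
\[
m^\circ=m+D\1_H,\qquad N_\Gamma(a,b)=\sum_{b'>b}m^\circ(a,b'),\qquad
e(a)=s\prod_{a'<a}(-1)^{\Gamma(a',1)+N_\Gamma(a',1)}.
\]
Here $N_\Gamma$ has the same domain as $N$, the integer $a\ge0$ in $e(a)$ satisfies $a\not\equiv\kappa$, and the product is over cells $(a',1)$. These data are unchanged by flips. At interior vertices we have
\begin{equation}\label{w}
w(a,b)=N_\Gamma(a,b-1)-N_\Gamma(a,b+1)+|\Gamma(a,b-1)|+|\Gamma(a,b+1)|,
\end{equation}
where $\Gamma(a,0)=0$. Since $w$ is even, $\Gamma+N_\Gamma$ is constant modulo $2$ along each column. In other words, \emph{a cell is non-empty if and only if it satisfies \textup{(F2)} for $(N_\Gamma,e)$}.

Call $(m,\Gamma)$ \emph{standard} if $N_\Gamma\ge0$ and every non-empty cell satisfies (F1) for $N_\Gamma$. Allowed flips preserve this property.

Let $c$ be a non-empty cell with interior bottom corner $u$. By \eqref{w} and the parity of $w$, condition (F1) for $c$ is equivalent to $w(u)>0$. This is automatic if $c$ is vertical. If $c$ is horizontal, it says that
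\begin{equation}\label{supp}
\text{$u$ is marked, or a cell to the left or right of $u$ is horizontal.}
\end{equation}
By parity again, $H$ satisfies $(*)$ for a standard pair.

If no horizontal cell is higher than $c=(a,b)$, the definition gives
\begin{equation}\label{top}
N_\Gamma(c)=\sum_{b'>b}m(a,b')-\1_H(c).
\end{equation}
So in a standard pair, each highest horizontal cell lies below a point of the support of $m$ in its own column.

\begin{lem}\label{down}
Let $v=(a,b)$, with $b\ge2$, be a highest point of the support of $m$, and put $r=m(v)$. Let $c$ be the cell below $v$, and $u$ its bottom corner. Define $m^-$ by moving the $r$ points from $v$ to $u$, discarding them if $b=2$. If $c$ is not horizontal in $\Gamma$, define $\Gamma^-$ by switching $c$ between empty and vertical $r$ times.

Then $\Gamma$ is a diagram for $m$ if and only if $\Gamma^-$ is one for $m^-$. In this case $N_{\Gamma^-}=N_\Gamma-r\1_{\{c\}}$, and $e$ is unchanged. The rows of $(m^-,\Gamma^-)$ arise from those of $(m,\Gamma)$ by the operation of Theorem \ref{lower}.
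\end{lem}
\begin{proof}
Only the last assertion needs proof. Order the rows as in Theorem \ref{lower}, and move the copies of $v$ one at a time, starting from the last. Each move, with one switch of $c$, preserves $w\bmod2$.

If row $k$ is being moved, then $a_i-b_i\le a-b$ for $i<k$, and $a_i-b_i\ge a-b+2$ for $i>k$. Hence $c$ is right of the leftmost $j$-slice through $P_j$ for $j<k$, and left of the rightmost one for $j>k$. These $\mu_j$ are unchanged by Lemma \ref{height} (4). So is the walk of the leftmost $(k-1)$-slice through $u$, $(a-1,b-1)$ and $v$. For this slice $n(b-1)=0$, so the walk has the same value at $u$ and $v$. Thus $\mu_k$ is unchanged.
\end{proof}

\begin{prop}\label{data}
\begin{enumerate}
\item Let $(\psi,\Gamma)$ be standard and relevant, and put $\pi=\pi(\psi,\Gamma)$. If $\psi=\psi^{\max}(\pi)$, then no horizontal cell has a marked top corner.
\item For any standard relevant pair, $\pi(\psi,\Gamma)$ has $N=N_\Gamma$, and $\ep(a)=e(a)$ whenever $N(a,0)>0$.
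\item Every $\pi\in\Pi_\psi$ equals $\pi(\psi,\Gamma)$ for a standard relevant pair.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Otherwise Lemma \ref{rect} gives a raising, and so another element of $\Psi(\pi)$. Its partition for the second $\SL_2$ has fewer parts equal to the height of $v_T$, and the same larger parts. This contradicts the minimality of the partition of $\psi^{\max}(\pi)$.

We prove (2) and (3) by induction on $n$. By Theorem \ref{main2} (2), we may assume in both that $\psi=\psi^{\max}(\pi)$. If $\psi$ is not tempered, let $v=(a,b)$ be the point chosen in Theorem \ref{lower}, and use the notation of Lemma \ref{down}.

(2) If $\psi$ is tempered, then $H=\emptyset$ by \eqref{top}. So $N_\Gamma$ vanishes on cells, $N_\Gamma(a,0)=m(a,1)$ and $\mu_i=e(a_i)$, as required.

Otherwise, \eqref{top} shows that all horizontal cells are lower than $v$. By (1), $c$ is not horizontal, so $N_\Gamma(c)=r$ and $N_{\Gamma^-}\ge0$. The only vertex which can cease to be marked is $v$, and the cell above it is not horizontal. So \eqref{supp} still holds, and $(m^-,\Gamma^-)$ is standard. Now apply the induction hypothesis, Lemma \ref{down} and Theorem \ref{lower}.

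(3) If $\psi$ is tempered, extend $\ep$ to a function $e$ with values $\pm1$. Take the diagram without horizontal cells that has the data $(N,e)$.

Otherwise write $\pi=\pi(\EE)$ with $\psi_\EE=\psi$. By induction and Theorem \ref{known} (1), $\EE^-$ comes from a standard pair $(m^-,\Gamma')$. The support of $m^-$ has no point higher than $v$, and no point above $c$ in its column. By \eqref{top}, $c$ is not horizontal in $\Gamma'$. Thus $\Gamma'=\Gamma^-$ for a diagram $\Gamma$ for $m$, and $\EE(\psi,\Gamma)=\EE$ by Lemma \ref{down}. We have $N_\Gamma\ge0$. The only vertex which can cease to be marked is $u$, and the cell $c$ above it is not horizontal. So $(m,\Gamma)$ is standard.
\end{proof}

Part (3) completes the proof of Theorem \ref{main2}.

\begin{proof}[Proof of Theorem \ref{main1}]
Let $\pi\in\Pi_\psi$, and choose $\Gamma$ as in Proposition \ref{data} (3). Then $m_\psi=m_\pi-D\1_H$. The cells of $H$ satisfy (F1), and they satisfy (F2) with $e$ in place of $\ep$. It remains to show that if $N(a,0)=0$, then no cell in the columns $a\pm1$ is horizontal.

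Suppose that $N(a,b)>0$ for some $b$, and take the least such $b$. The cell $(a,b)$ violates (F1), so it is empty. Also $\Gamma(a,b-2)=0$ by (F2). Then $w(a,b-1)<0$ by \eqref{w}, which is impossible. So $N$ vanishes on column $a$, and hence so do $\Gamma$ and $w$. No diagonal ends in this column, as required.

Conversely, let $Z\subset\FF(\pi)$ be finite with $m=m_\pi-D\1_Z\ge0$. Then $m$ is a parameter $\psi$ for $G_n$. Extend $\ep$ to a function $e$ with values $\pm1$, and put $s=e(1)$ if $\kappa=0$. Among the cells satisfying (F2) for $(N,e)$, make those in $Z$ horizontal and the others vertical. This is a standard diagram $\Gamma$ for $\psi$ with data $(N,e)$.

Suppose that $\Gamma$ is not relevant. Choose a symplectic $\rho'$ which does not occur in $\psi$. Adjoin $\rho'\boxtimes S_a\boxtimes S_1$ of good parity, where $a\in\{1,2\}$, with a standard diagram having $e(a)=-1$. The result is relevant. Proposition \ref{data} (2) then gives Langlands data in which the product of $\ep$ over the summands of $\phi$ is $-1$, which is impossible. So $\Gamma$ is relevant, and $\pi=\pi(\psi,\Gamma)\in\Pi_\psi$.
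\end{proof}

\begin{proof}[Proof of Algorithm \ref{alg}]
The conditions are sufficient by Theorem \ref{main1}. If $\pi$ is of Arthur type, take a standard pair for $\psi^{\max}(\pi)$. The function $m=m_\pi-D\1_H$ is non-negative. By Proposition \ref{data} (1), it vanishes at the top corner of each cell of $H$. These two facts say that $\1_H$ satisfies the recursion, so $z=\1_H$.
\end{proof}

\subsection{Proof of Corollary \ref{temp}}
For an interior vertex $(a,b)$, let $T(a,b)$ be the set of cells $(a',b')$ with
\[
a'-b'>a-b,\qquad b-a<a'+b'<a+b.
\]
The operator $D$ is a mixed difference in the coordinates $a'\pm b'$. This gives
\[
D\1_{T(a,b)}=(S_a\otimes S_b)\boxtimes S_1-S_a\boxtimes S_b.
\]
By Theorem \ref{main1}, $\pi\in\Pi_\psi$ if and only if $\psi$ has diagonal restriction $\phi$ and the sets $T(P_i)$ are disjoint subsets of $\FF(\pi)$. Two such sets meet only if they meet at height $1$. Since $\pi$ is tempered, whether a cell is free depends only on its column.

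The set $T(a,1)$ is empty. For $b\ge2$, the cells of $T(a,b)$ at height $1$ form an interval $(p,1),(p+2,1),\dots,(q,1)$. There are two kinds of summands with a given interval.
\begin{itemize}
\item If $a\ge b$, then $p\ge2$. The summand uses $S_{p-1},S_{p+1},\dots,S_{q+1}$ from $\phi$, and it requires the columns $p,\dots,q$ to be free.
\item If $a<b$, it uses $S_{p+1},\dots,S_{q+1}$, and it requires the columns $1,\dots,q$ to be free.
\end{itemize}
So we must count the families of disjoint intervals, each of one of the two kinds, which meet these requirements and use each $S_a$ at most $N(a,0)$ times.

Let $t_a$ count the families lying in the columns less than $a$. The initial values are clear, and $t_a=t_{a-2}$ if $(a-1,1)$ is not free. Suppose that it is free, and put $\nu=N(a-2,0)\ge1$. This cell is unused in $t_{a-2}$ families. It forms an interval of the second kind by itself in $\iota_at_{a-2}$ families.

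It can form an interval of the first kind by itself whenever $(a-3,1)$ is unused, which gives $t_{a-4}$ families. In the $t_{a-2}-t_{a-4}$ families where $(a-3,1)$ is used, it can do so if $\nu\ge2$, and it can prolong the last interval if $\nu$ is odd. These two options number $1+\delta_a$. Adding up gives the recursion. \qed

\subsection{Proof of Theorem \ref{main3}}
Only polynomially many cells can belong to the sets $Z$, by the remark on supports in Section \ref{s.pre}. Algorithm \ref{alg} and Theorem \ref{main1} therefore give the two tests in (1). By Proposition \ref{connect}, any two elements of $\Psi(\pi)$ are joined by flips of single rectangles, so a graph search lists $\Psi(\pi)$. This proves (1). It also shows that the problem in (2) is in NP, with $\pi$ as a certificate, and that the one in (3) is in \#P.

For hardness, let $\rho$ be a non-trivial quadratic character. In both constructions, the multiplicity function $m$ is congruent modulo $2$ to the degree function of a finite set of diagonals. So the $\rho$-part has even dimension and trivial determinant. We add the summand $S_3\boxtimes S_1$ for $\Sp$, or $S_4\boxtimes S_1$ for $\SO$, with trivial action of $W_F$. Its sign can be chosen to make any diagram relevant. By Corollary \ref{temp}, it does not affect the number of packets. We can therefore ignore relevance.

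Call a vertex \emph{red} if $a$ is even, and \emph{blue} if $a$ is odd. The diagonals of the cells form a red and a blue square grid, and every cell has one diagonal of each colour. All drawings below are placed away from the axes.

\begin{proof}[Proof of (2)]
Consider a red and a blue plane graph, each of maximal degree $3$, whose edges cross each other transversally at finitely many points. At each crossing, one of the four pairs of values in $\Z/2\Z$ is forbidden. We ask for values in $\Z/2\Z$ on the edges which sum to zero at every vertex and avoid the forbidden pairs.

We first reduce planar 3SAT \cite{Li} to this problem. Repeating literals, we may assume that each clause has three. Represent each variable by a blue circle, whose value is its truth value. Represent each clause by a red ladder of three squares in a row. The top edges of the squares carry arbitrary values $u_1,u_2,u_3$, and the two inner rungs then carry $u_1+u_2$ and $u_2+u_3$.

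Put a small blue circle, with value $y$, in the middle square, and push it across both inner rungs. Forbid $(y,u_1+u_2)=(0,0)$ on the first rung and $(y,u_2+u_3)=(1,0)$ on the second. A suitable $y$ exists exactly when the $u_i$ are not all equal. Following the planar drawing of the formula, push a finger of the circle of the $i$-th literal across the top edge of the $i$-th square. There, forbid that $u_i=1$ while the literal is false. Suitable $u_i$ exist exactly when the clause is satisfied.

Next, treat the crossings as vertices and draw the union of the two graphs on a square grid of polynomial size, preserving the embedding \cite{Ta}. Both curves go straight at each crossing. Magnify the drawing by $10$, place it on the red grid, and translate the blue graph by $(1,1)$. Each crossing is now the centre of a cell.

Let $X$ be the set of cells having a diagonal in the drawing. The remaining diagonals of these cells form paths of length at most $3$, disjoint from the drawing. So the sets of diagonals of $X$ with all degrees even correspond to the edge values with zero sums. Choose a set $J_0$ of diagonals in the crossing cells such that adding $\1_{J_0}$ turns each forbidden pair into $(1,1)$. Then our problem is solvable if and only if some set $J$ of diagonals of $X$, with at most one in each cell, has $\deg_J\equiv\deg_{J_0}\bmod 2$.

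Let $Y$ be the set of cells outside $X$ which share a corner with a cell of $X$. Let $J_1$ be the set of their vertical diagonals. At the corners of the cells of $X\cup Y$, choose $m\in\{4,5\}$ with $m\equiv\deg_{J_0}+\deg_{J_1}\bmod 2$. Put $m=0$ elsewhere, and put $m'=m-D\1_Y\ge0$. By Corollary \ref{inter}, the packets of $m$ and $m'$ meet if and only if some diagram for $m$ is vertical on $Y$. Such a diagram restricts on $X$ to a set $J$ as above. Conversely, $J\cup J_1$ is such a diagram.
\end{proof}

\begin{proof}[Proof of (3)]
Counting the edge covers of planar cubic graphs is \#P-complete \cite{XZZ}; this is the counting problem for planar read-twice monotone 3CNF formulas. We reduce from it by interpolation, a method for which we refer to \cite{Va}.

Let $G$ be a planar cubic graph with $q$ edges. Draw it on a square grid \cite{Ta}, and magnify the drawing by a large even factor of polynomial size. By inserting comb-shaped detours, we can give all edges the same length $\ell$, for each $\ell$ in a progression $\ell_0,\ell_0+2,\dots,\ell_0+2q$. Magnify once more by $2$. Each edge now has $k=2\ell-1$ inner grid points. At each of them attach one further unit edge whose other end is off the drawing. Place the result on the red grid, and let $X$ be the set of cells containing its unit edges.

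Put $w=2$ at the grid points on the drawing of $G$. Put $w=4$ at all other corners of cells of $X$, and $w=0$ elsewhere. Let $\Gamma$ be vertical on $X$ and empty elsewhere, and put $m=w-\deg_\Gamma\ge0$. This pair is standard and has no horizontal cell. By Proposition \ref{data}, it defines a representation $\pi_k$ in an $L$-packet of Arthur type, with explicit Langlands data.

By Theorem \ref{main2}, $|\Psi(\pi_k)|$ is the number of ways to choose a diagonal in each cell of $X$ with $\deg\le w$. Recording the cells in which the red diagonal is chosen, this is the number of sets of unit edges with at most two at each grid point of $G$. Summing over the attached edge at an inner point gives the matrix
\[
M=\begin{pmatrix}2&2\\2&1\end{pmatrix},
\]
indexed by the states (unused, used) of the other two edges. Thus each edge of $G$ contributes an entry of $M^k$. The eigenvalues of $M$ are $\lambda_\pm=(3\pm\sqrt{17})/2$, so
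\[
|\Psi(\pi_k)|=\sum_{j=0}^qc_j\,(\lambda_+^j\lambda_-^{q-j})^k
\]
with $c_j$ independent of $k$. The numbers $\lambda_+^j\lambda_-^{q-j}$ are nonzero and have distinct absolute values. Our $q+1$ values of $k$ therefore determine the $c_j$ by a Vandermonde system over $\mathbb{Q}(\sqrt{17})$.

Their sum is the value obtained with $M^0$ on every edge. It counts the sets of edges of $G$ which contain at most two of the three edges at each vertex. These sets are the complements of the edge covers of $G$.
\end{proof}

\end{document}
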